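\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[total={6.25truein,9truein},centering]{geometry}
\usepackage[bookmarks=true,colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{exmp}{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bld}[1]{\mathbf{#1}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[A Short Proof of Shi's Theorem]{A Short Proof of Shi's Theorem on Power Sums and Multizeta Values over $\FF_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S_d(s)$ be the sum of $a^{-s}$ over the monic polynomials $a\in\FF_q[t]$ of degree $d$. For $s<0$, Shi proved that the multinomial expansion of $S_d(s)$ has exactly one term of lowest degree, indexed by the ``modest element'', and used this to find all zeros of multizeta values at negative integers. We give a short self-contained proof that treats all $q$ and $s$ at once. It rests on one exchange of base $p$ digits and one extremal choice. Sheats' theorem on the ``greedy element'', an input to the original proof, comes out as a corollary.
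\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The classical multizeta values $\sum_{n_1>\cdots>n_r\geq 1} n_1^{-s_1}\cdots n_r^{-s_r}$ have function field analogs, introduced by Thakur \cite[Sec.~5.10]{Thakur-2004}, in which monic polynomials take the place of positive integers. Fix a prime $p$ and a power $q=p^f$. Multiples of $q-1$ are called \textit{$q$-even}. For $d\geq 0$ and $s\in\ZZ$, put
\[
S_d(s):=\sum_{\substack{a\in\FF_q[t] \text{ monic}\\ \deg a=d}} a^{-s}.
\]
The \textit{multizeta value} of depth $r$ at $\bs=(s_1,\ldots,s_r)\in\ZZ^r$ is
\begin{equation}\label{E:mzv}
\zeta(\bs):=\sum_{d_1>\cdots>d_r\geq 0} S_{d_1}(s_1)\cdots S_{d_r}(s_r)\ \in\FF_q((1/t)).
\end{equation}

These values are nonzero at positive integers, by work of Thakur \cite{Thakur-2009}. In depth one, a negative integer is a zero exactly when it is $q$-even, by work of Goss \cite{Goss-1979}. Shi \cite{Shi} settled the case of negative integers in higher depth. For $s<0$, the multinomial theorem writes $S_d(s)$ as a sum of monomials indexed by a set $U_d(-s)$ of $(d+1)$-tuples, recalled in \eqref{E:expansion}. The main theorem of \cite{Shi} and its application are as follows.

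\begin{thm}[Shi] \label{T:main}
Let $s<0$ and $U_d(-s)\neq\emptyset$. Exactly one summand of $S_d(s)$ has the lowest degree, namely the one indexed by the tuple that is lexicographically largest when read from right to left.
\end{thm}

\begin{thm}[Shi] \label{T:application}
In depth $r\geq 2$, every zero of $\zeta$ at negative integers is trivial in the sense of Definition \ref{D:trivial}.
\end{thm}

The counterpart of Theorem \ref{T:main} for the highest degree was asserted by Carlitz \cite{Carlitz-1948}. It was proved by Diaz-Vargas \cite{Diaz-Vargas-1996} for $q=p$, by Poonen for $q=4$ (see \cite{Sheats-1998}), and by Sheats \cite{Sheats-1998} in general, and it implies the Riemann hypothesis for the Goss zeta function of $\FF_q[t]$. Kramer-Miller and Upton \cite{KMU} gave a second proof of that Riemann hypothesis, using a trace formula and another difficult combinatorial minimization. For $q=p$, Sahoo and Samanta \cite{Sahoo-Samanta} have extended Theorem \ref{T:application} to curves with at least two rational points.

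The difficulty of Theorem \ref{T:main} lies in the case $q\neq p$, where the only earlier proof we know is Shi's. That proof quotes Sheats' theorem when $s$ is $q$-even. For the remaining $s$ it adapts Sheats' method. It uses his criterion for the existence of tuples with given digit counts, sorts the digits, builds a matrix of digit counts by a double recursion, and compares degrees by geometric series estimates in three cases.

The purpose of this paper is to prove Theorem \ref{T:main} without any of these steps. The only fact about magnitudes that we need is that the digits of an integer below position $a$ contribute less than $p^a$. We keep three things from the earlier proofs. The digit sums $\ell_c$ below are Sheats'. The statement of Lemma \ref{L:optimal} is part of \cite[Prop.~3.12]{Shi} (compare \cite[Prop.~4.6]{Sheats-1998}), though we prove it directly. The trade of one power of $p$ for a congruent sum of smaller ones is used in \cite[Lem.~3.13]{Shi} to constrain a minimizer. The new point is that the same constraint holds for every tuple \textit{near} a minimizer, even one of much larger degree. An extremal choice among the near tuples then leads to a contradiction in a single move.

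In \S\ref{sec:main} we restate Theorem \ref{T:main} and deduce from it Theorem \ref{T:application} and Sheats' theorem. The proof of Theorem \ref{T:main} occupies \S\S\ref{subsec:setup}--\ref{subsec:exchange}. In \S\ref{subsec:criterion} we prove the criterion for $U_d(k)\neq\emptyset$, which is needed only for Theorem \ref{T:application}.

\section{Main Result} \label{sec:main}

Throughout this section $s<0$ and $k=-s$.

\subsection{Trivial Zeros.}

Let $U_d(k)$ be the set of tuples $\bld{m}=(m_0,\ldots,m_d)$ of nonnegative integers which add up to $k$ without carries in base $p$, and in which $m_1,\ldots,m_d$ are positive and $q$-even. Expand $(t^d+\theta_1t^{d-1}+\cdots+\theta_d)^k$ and sum over the $\theta_i\in\FF_q$. The sum $\sum_{\theta\in\FF_q}\theta^m$ is $-1$ for positive $q$-even $m$ and is $0$ for all other $m\geq 0$. By Lucas' theorem, a multinomial coefficient is prime to $p$ exactly when its lower entries add without carries. Therefore
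\begin{equation}\label{E:expansion}
S_d(s)=(-1)^d\sum_{\bld{m}\in U_d(k)}\binom{k}{m_0,\ldots,m_d}\,t^{\deg\bld{m}},
\qquad \deg\bld{m}:=\sum_{i=0}^d (d-i)m_i,
\end{equation}
and every summand is nonzero.

Write $l(n)$ for the base $q$ digit sum of $n$, and set
\[
L_k:=\min_{0\leq i<f}\frac{l(kp^i)}{q-1}.
\]
The next statement is due to Sheats \cite[Prop.~4.3]{Sheats-1998}; see also B\"ockle \cite[Thm.~1.2(a)]{Bockle-2013}. A short proof is given in \S\ref{subsec:criterion}.

\begin{prop}\label{P:criterion}
$U_d(k)\neq\emptyset$ if and only if $d\leq L_k$.
\end{prop}

\begin{defn}\label{D:trivial}
A tuple $(s_1,\ldots,s_r)$ of $r\geq 2$ negative integers is a \textit{trivial zero} if $r-i>L_{-s_i}$ for some $i<r$.
\end{defn}

Since $d_i\geq r-i$ in \eqref{E:mzv}, every term of that sum is zero at a trivial zero.

\subsection{Absence of Nontrivial Zeros.}

\begin{defn}
Suppose $U_d(k)\neq\emptyset$. Its \textit{modest} element is the one for which $(m_d,\ldots,m_0)$ is lexicographically largest. Its \textit{greedy} element is the one for which $(m_0,\ldots,m_d)$ is lexicographically largest.
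\end{defn}

Theorem \ref{T:main} now takes the following form.

\begin{thm}\label{T:modest}
If $U_d(k)\neq\emptyset$, then the modest element is the only element of $U_d(k)$ of minimum degree.
\end{thm}

Thus for $d\leq L_k$ the polynomial $S_d(s)$ is nonzero, and its $t$-adic valuation $\nu_d(s)$ is the minimum degree on $U_d(k)$. From here to Theorem \ref{T:application} we follow \cite{Shi}.

\begin{cor}\label{C:monotone}
If $1\leq d\leq L_k$, then $\nu_d(s)\geq\nu_{d-1}(s)$, with strict inequality when $d\geq 2$.
\end{cor}

\begin{proof}
Add together the last two entries of the modest element $\bld{m}\in U_d(k)$. The result lies in $U_{d-1}(k)$ and has degree $\nu_d(s)-(m_0+\cdots+m_{d-1})$. If $d\geq 2$, then $m_{d-1}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:application}]
If $\bs$ is not a trivial zero, the term of \eqref{E:mzv} with $d_i=r-i$ for all $i$ is nonzero. Any other nonzero term has $d_i\geq r-i$ for all $i$ and $d_1>r-1\geq 1$, so its $t$-adic valuation is strictly larger by Corollary \ref{C:monotone}. The sum is finite, hence $\zeta(\bs)\neq 0$.
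\end{proof}

Theorem \ref{T:modest} also yields the assertion of Carlitz.

\begin{cor}[Sheats]
If $U_d(k)\neq\emptyset$, then the greedy element is the only element of $U_d(k)$ of maximum degree.
\end{cor}

\begin{proof}
Choose $q^n>k$ and a positive multiple $N$ of $q^n$ such that $k+N$ is $q$-even. The map
\[
\varphi\colon U_d(k)\to U_{d+1}(k+N),\qquad \bld{m}\mapsto(0,m_d,\ldots,m_1,m_0+N)
\]
is injective, and $\deg\varphi(\bld{m})=dk-\deg\bld{m}$. Consider the modest element of $U_{d+1}(k+N)$. Its first entry is $q$-even and could be transferred to the last entry, so it is $0$. Its last entry is at least $N$, so its other entries are at most $k$ and use no digit of $N$. It therefore lies in the image of $\varphi$, and so it is the image of the greedy element. Now apply Theorem \ref{T:modest}.
\end{proof}

\section{Proof of Theorem \ref{T:modest}} \label{sec:proof}

\subsection{Set up and preliminaries.} \label{subsec:setup}

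If $k=\sum k_ep^e$ in base $p$, let $\cP(k)$ be a set of \textit{coins} containing $k_e$ coins of value $p^e$ for each $e$. Write $|X|$ for the total value of a set $X$ of coins. Two sets are \textit{congruent} if their values agree modulo $q-1$, and a single coin is treated as a set with one element. Since $k_e\leq p-1$,
\begin{equation}\label{E:small}
\text{the coins of value less than $p^a$ have total value less than $p^a$.}
\end{equation}

\begin{defn}
Let $W_d(k)$ be the set of ordered partitions $\bld{X}=(X_0,\ldots,X_d)$ of $\cP(k)$ in which $|X_0|,\ldots,|X_{d-1}|$ are positive and $q$-even. The part $X_d$ may be empty. We call $\bld{X}$ a \textit{composition}, and say that the coins of $X_i$ have \textit{position} $i$. The \textit{weight} of $\bld{X}$ is $\wt(\bld{X}):=\sum_i i|X_i|$, and $\bld{X}$ is \textit{optimal} if it has the least weight in $W_d(k)$.
\end{defn}

The map $\bld{X}\mapsto(|X_d|,\ldots,|X_0|)$ sends $W_d(k)$ onto $U_d(k)$ and turns weight into degree. So we have to show that every optimal $\bld{X}$ maximizes $(|X_0|,\ldots,|X_d|)$ lexicographically. For $d\geq 1$ we have
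\begin{equation}\label{E:tail}
\wt(\bld{X})=(k-|X_0|)+\wt(X_1,\ldots,X_d),
\end{equation}
so if $\bld{X}$ is optimal, then $(X_1,\ldots,X_d)$ is optimal in $W_{d-1}(k-|X_0|)$. Note also that exchanging two nonempty congruent sets between two parts of a composition gives another composition.

The \textit{class} of a coin of value $p^e$ is the residue $e\bmod f\in\{0,\ldots,f-1\}$. For $c\in\ZZ$, its \textit{$c$-size} is $p^{(e-c)\bmod f}\in\{1,p,\ldots,q/p\}$. Let $\ell_c(X)$ be the total $c$-size of a set $X$. As $p^f\equiv 1$ modulo $q-1$, we have
\[
|X|\equiv p^c\,\ell_c(X)\pmod{q-1}.
\]
Hence sets of equal $c$-size are congruent, and $|X|$ is positive and $q$-even if and only if $\ell_c(X)$ is.

\begin{lemma}\label{L:change}
If $\ell_c(X)\geq p^n$ and every coin of $X$ has $c$-size at most $p^n$, then $\ell_c(T)=p^n$ for some $T\subseteq X$.
\end{lemma}

\begin{proof}
Pick coins in order of decreasing $c$-size. The amount still missing from $p^n$ is always a multiple of the next $c$-size, so the running total cannot jump over $p^n$.
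\end{proof}

\subsection{Optimal compositions.}

\begin{lemma}\label{L:optimal}
Let $d\geq 1$ and let $\bld{X}\in W_d(k)$ be optimal. Then
\begin{itemize}
\item[(i)] $\wt(\bld{X})<k$;
\item[(ii)] $W_d(k-|X_0|)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $k'=k-|X_0|$.

(i) Let $p^a$ be the largest value of a coin, and suppose that a coin $x$ of this value lies outside $X_0$. Take $c=a+1$, so that $\ell_c(x)=q/p$. At most $p-2$ coins of $X_0$ have value $p^a$, so its other coins have total $c$-size at least $q-1-(p-2)q/p\geq q/p$. By Lemma \ref{L:change}, some nonempty set $T$ of these other coins is congruent to $x$. Exchanging $T$ and $x$ lowers the weight by \eqref{E:small}, which is impossible.

Thus $X_0$ contains all coins of value $p^a$, and $k'<p^a\leq|X_0|$. The weight of $(X_1,\ldots,X_d)$ is at most $k'$, trivially if $d=1$ and by induction otherwise. So \eqref{E:tail} gives $\wt(\bld{X})\leq 2k'<k$.

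(ii) If $W_d(k')\neq\emptyset$, then by (i) it has an element of weight less than $k'$. Adding the coins of $X_0$ to it at position $0$ gives an element of $W_d(k)$ of the same weight. But $\wt(\bld{X})\geq k'$ by \eqref{E:tail}.
\end{proof}

\subsection{The exchange argument.} \label{subsec:exchange}

\begin{prop}\label{P:first}
Let $d\geq 1$ and let $\bld{X}\in W_d(k)$ be optimal. Then $|X_0|\geq|M_0|$ for every $\bld{M}\in W_d(k)$.
\end{prop}

\begin{proof}
Suppose $|M_0|>|X_0|$, and let $p^a$ be the highest power at which the base $p$ digits of these two numbers differ. Multiplying all coins by a power of $p$, we may assume $a\equiv f-1\pmod f$. Call a coin \textit{small} if its value is less than $p^a$, and \textit{large} otherwise. Let $C$ be the set of large coins in $X_0$. After permuting coins of equal value in $\bld{M}$, we have
\[
M_0\supseteq C\sqcup\{x\}
\]
for a coin $x$ of value $p^a$, and so of class $f-1$. Moreover $X_0\neq C$, since otherwise $(M_0\setminus X_0,M_1,\ldots,M_d)$ would contradict Lemma \ref{L:optimal} (ii).

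Given $\bld{Y}\in W_d(k)$, call a coin \textit{delayed} if its position in $\bld{Y}$ is greater than its position in $\bld{X}$. Say that $\bld{Y}$ is \textit{near} if every delayed coin is small and is delayed by just one position. In that case $C\subseteq Y_0$.

\smallskip
\textit{Step 1. Every near $\bld{Y}$ has the following properties.}
\begin{itemize}
\item[(a)] All coins of $Y_0\setminus C$ are small.
\item[(b)] No nonempty $T\subseteq Y_0\setminus C$ is congruent to a large coin $z\notin C$.
\item[(c)] If $0\leq c<f$ and all coins of $Y_0\setminus C$ have class at least $c$, then $\ell_c(Y_0\setminus C)<\ell_c(x)$.
\end{itemize}

Let $D$ be the set of delayed coins, so that $\wt(\bld{Y})\leq\wt(\bld{X})+|D|$. A large coin in $Y_0\setminus C$ would have a lower position than in $\bld{X}$, and would improve this bound to $\wt(\bld{X})+|D|-p^a$. That is less than $\wt(\bld{X})$ by \eqref{E:small}, which proves (a).

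If (b) fails, then $z\notin Y_0$ and $|T|<p^a$ by (a). Exchanging $T$ and $z$ gives a composition of weight at most
\[
\wt(\bld{Y})-(p^a-|T|)\leq\wt(\bld{X})+|D|+|T|-p^a.
\]
No delayed coin lies in $Y_0$, so $D$ and $T$ are disjoint sets of small coins. By \eqref{E:small} the right side is again less than $\wt(\bld{X})$, which proves (b).

In (c), each coin of $Y_0\setminus C$ has $c$-size at most $p^{f-1-c}=\ell_c(x)$. So (c) follows from Lemma \ref{L:change} and from (b) with $z=x$.

\smallskip
\textit{Step 2. An extremal choice.}
Choose a near $\bld{Y}$ and a coin $y_0\in Y_0\setminus C$, of class $c$ say, such that all delayed coins have class greater than $c$. Such a choice exists, because $\bld{X}$ has no delayed coins and $X_0\neq C$. Make the choice with $c$ as small as possible.

By minimality, all coins of $Y_0\setminus C$ have class at least $c$. So (c) gives
\[
\ell_c(Y_0)<\ell_c(C)+\ell_c(x)\leq\ell_c(M_0).
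\]
Both ends are multiples of $q-1$, and $\bld{Y}$ and $\bld{M}$ consist of the same coins. Hence
\begin{equation}\label{E:surplus}
\sum_{i=1}^d\ell_c(Y_i)\geq(q-1)+\sum_{i=1}^d\ell_c(M_i)\geq d(q-1).
\end{equation}
Let $j$ be the least index with $0<j<d$ and $\ell_c(Y_j)>q-1$, and put $j=d$ if there is none. Then $\ell_c(Y_i)=q-1$ for $0<i<j$. Also $\ell_c(Y_j)\geq q-1$, where for $j=d$ we use \eqref{E:surplus}.

\smallskip
\textit{Step 3. The move.}
For $0<i<j$ the number $\ell_c(Y_i)=q-1$ is prime to $p$, so $Y_i$ contains a coin $y_i$ of $c$-size $1$, that is, of class $c$. By Lemma \ref{L:change}, there is a set $T\subseteq Y_j\cup\{y_{j-1}\}$ with $\ell_c(T)=q$. Move $y_i$ from position $i$ to position $i+1$ for each $0\leq i<j$, and then move $T$ from position $j$ to position $0$:
\[
Y_0\xrightarrow{\ y_0\ }Y_1\xrightarrow{\ y_1\ }\cdots\xrightarrow{\ y_{j-1}\ }Y_j\xrightarrow{\ T\ }Y_0.
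\]
Call the result $\bld{Z}$. The $c$-size of part $0$ rises by $q-1$. That of part $j$ falls by $q-1$, and stays positive if $j<d$. The other $c$-sizes do not change. Hence $\bld{Z}\in W_d(k)$.

The coins $y_0,\ldots,y_{j-1}$ lie outside $C$ and are congruent to $y_0$, so they are small by (b). They have class $c$, so none of them was delayed in $\bld{Y}$. No other coin has moved to a higher position. Thus $\bld{Z}$ is near, and its delayed coins have class at least $c$. By the minimality of $c$, no coin of $Z_0\setminus C$ has class less than $c$. Now (c), applied to $\bld{Z}$, gives
\[
q=\ell_c(T)\leq\ell_c(Z_0\setminus C)<\ell_c(x)\leq q/p,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:modest}]
We use induction on $d$, the case $d=0$ being trivial. Let $\bld{X}$ be optimal. By Proposition \ref{P:first}, $|X_0|$ is as large as possible. The composition $(X_1,\ldots,X_d)$ is optimal in $W_{d-1}(k-|X_0|)$, so by induction it maximizes $(|X_1|,\ldots,|X_d|)$ lexicographically for this value of $|X_0|$. Hence $(|X_d|,\ldots,|X_0|)$ is the modest element.
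\end{proof}

\begin{exmp}
The move of Step 3 can raise the weight, which is the reason for working with near compositions. Take $q=4$, $d=3$ and $k=2922$. The composition
\[
(\{2048,256\},\ \{512,64\},\ \{32,8,2\},\ \emptyset)
\]
has weight $660$, and no redistribution of the coins of two parts improves it. The move with $c=0$, $y_0=256$, $y_1=64$ and $T=\{32,8\}$ produces
\[
(\{2048,32,8\},\ \{512,256\},\ \{64,2\},\ \emptyset),
\]
of weight $900$. Now the coin $8$ can be exchanged with $x=512$, and the weight drops to $396$.
\end{exmp}

\subsection{Criterion for $U_d(k)\neq\emptyset$.} \label{subsec:criterion}

\begin{proof}[Proof of Proposition \ref{P:criterion}]
For $0\leq c<f$ we have $\ell_c(\cP(k))=l(kp^{f-c})$. So $d\leq L_k$ means that $\ell_c(\cP(k))\geq d(q-1)$ for all $c$. This holds if $W_d(k)\neq\emptyset$, since each of the first $d$ parts of a composition has $c$-size at least $q-1$.

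Conversely, let $P$ be any finite set of coins, now with no bound on the number of coins of each value, such that $\ell_c(P)\geq d(q-1)$ for all $c$. We show by induction on the number of coins that $P$ has $d$ disjoint nonempty subsets of $q$-even value. Let $n_c$ be the number of coins of class $c$, with subscripts read modulo $f$. If every $n_c$ is at least $d(p-1)$, give each subset $p-1$ coins of each class.

Otherwise $n_b<d(p-1)$ for some $b$. In the sum
\[
\sum_{i=0}^{f-1}p^i\bigl(n_{b+1+i}-d(p-1)\bigr)=\ell_{b+1}(P)-d(q-1)\geq 0
\]
the last term is at most $-p^{f-1}$. As $\sum_{i<f-1}(p-1)p^i<p^{f-1}$, it follows that $f>1$ and that $n_c\geq d(p-1)+p$ for some $c$. Form $P'$ by replacing $p$ coins of class $c$ with one coin of value $p^{c+1}$, which is congruent to their sum. Then $\ell_i(P')=\ell_i(P)$ for $i\not\equiv c+1\pmod f$, while
\[
p\,\ell_{c+1}(P')=\ell_c(P')+(q-1)(n_c-p)\geq pd(q-1).
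\]
By induction $P'$ has the required subsets, and undoing the replacement gives them for $P$.
\end{proof}

\end{document}
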